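\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,mathrsfs}

\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}
\title[A short proof of the M-regular decomposition]{A short proof of the M-regular decomposition for pluricanonical bundles of klt pairs}
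\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiang and Meng that pushforwards of pluricanonical bundles of klt pairs to abelian varieties admit Chen--Jiang decompositions. One application of the Esnault--Viehweg injectivity theorem replaces the singular Hermitian metrics of the earlier proofs.
\end{abstract}
\maketitle

\section{Introduction}
All varieties in this note are projective and defined over $\mathbb C$. The starting point is the following description of direct images of canonical bundles. The terminology is recalled in \S\ref{notations}.

\begin{theo}\label{smooth}
Let $f: Z\to A$ be a morphism from a smooth variety to an abelian variety, and let $j\geq 0$. Then every direct summand of $R^jf_*\omega_Z$ admits a Chen--Jiang decomposition.
\end{theo}

\begin{rema}
Chen and Jiang \cite{CJ} found the decomposition for generically finite $f$. Pareschi, Popa and Schnell \cite{PPS} treated arbitrary $f$ with Hodge modules, and Villadsen \cite{V} gave a proof with variations of Hodge structure. Lombardi, Popa and Schnell \cite{LPS} passed to direct summands and to the sheaves $f_*\omega_Z^{\otimes m}$.
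\end{rema}

Jiang \cite{J} and Meng \cite{M} independently carried these results over to klt pairs. Our purpose is to give a simpler proof of their theorem, in the following form.

\begin{theo}\label{main}
Let $f: X\to A$ be a morphism to an abelian variety, and assume that $(X,\Delta)$ is a klt pair.
\begin{itemize}
\item[(1)] If $D\sim_{\Q}K_X+\Delta$ is Cartier, then $R^jf_*\cO_X(D)$ admits a Chen--Jiang decomposition for every $j\geq 0$.
\item[(2)] There is a quotient $p: A\to B$ with connected fibers such that, for every rational number $m>1$ and every Cartier divisor $D\sim_{\Q}m(K_X+\Delta)$, we have a finite decomposition
$$f_*\cO_X(D)\simeq\bigoplus_i p^*\cF_i\otimes Q_i$$
with $\cF_i$ an $IT^0$ sheaf on $B$ and $Q_i\in\Pic^0(A)$ torsion.
\end{itemize}
\end{theo}

This contains \cite[Theorem 1.3]{J}, which is stated for $m\geq 2$ and $\kappa(X,D)\geq 0$.

Part (1) follows from Theorem \ref{smooth} by a cyclic cover, so the issue is part (2). The proof in \cite{J} goes through the Iitaka fibration, the structure of pairs of Kodaira dimension zero, and a Hermitian flatness theorem. The proofs in \cite{LPS} and \cite{M} use induction on $\dim A$ and the minimal extension property. All three depend on singular Hermitian metrics on direct images, as developed in \cite{CP} and \cite{HPS}, and so on the Ohsawa--Takegoshi theorem.

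We use none of these tools, and no minimal model theory. The main point is Lemma \ref{key}, which says that $f_*\cO_X(D)$ does not change when we insert the multiplier ideal of $\Delta+(m-1)E$ for a suitable effective $E\sim_{\Q}K_X+\Delta$. A multiplier ideal rounds the coefficients of a boundary into $[0,1)$. If we round them into $(0,1]$ instead, then the injectivity theorem applies, and generic vanishing gives the corresponding statement at once. That statement is slightly too weak, but applying it to a power $s^k$ of a local section gives the required statement for $s$.

Like \cite{J} and \cite{M}, Section \ref{proof} takes Theorem \ref{smooth} as known. Section \ref{sec-smooth} adds a short proof of that theorem, so that in the end no case of the Chen--Jiang decomposition is assumed. A reader who accepts Theorem \ref{smooth} can skip it.

\begin{rema}
The reduction from pluricanonical to canonical bundles by removing part of a fixed divisor goes back to Viehweg, and is used in \cite{PS}, \cite{LPS}, \cite{J} and \cite{M}. Proving that two pushforwards agree by showing that their quotient has empty $V^0$ is also a known device; see \cite[Lemma 3.2]{J}. What we have not found in the literature is the combination of the rounding into $(0,1]$, the injectivity theorem, and the passage from $s^k$ to $s$.
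\end{rema}

\section{Preliminaries}
\subsection{Notations}\label{notations}
For a coherent sheaf $\cF$ on an abelian variety $A$, consider the closed sets
$$V^i_j(\cF):=\{P\in\Pic^0(A)\mid h^i(A,\cF\otimes P)\geq j\},\qquad V^i(\cF):=V^i_1(\cF).$$
The sheaf $\cF$ is \emph{GV} if $\codim V^i(\cF)\geq i$ for all $i>0$, it is \emph{M-regular} if $\codim V^i(\cF)>i$ for all $i>0$, and it is $IT^0$ if $V^i(\cF)=\emptyset$ for all $i>0$. A \emph{quotient} of $A$ is a surjective homomorphism with connected fibers onto an abelian variety, possibly a point. A \emph{Chen--Jiang decomposition} of $\cF$ is an isomorphism with a finite, possibly empty, sum
$$\cF\simeq\bigoplus_i q_i^*\cE_i\otimes Q_i,$$
where $q_i: A\to B_i$ is a quotient, $\cE_i\neq0$ is M-regular on $B_i$, and $Q_i\in\Pic^0(A)$ is torsion.

In a \emph{pair} $(X,\Gamma)$, the variety $X$ is normal, $\Gamma$ is an effective $\Q$-divisor, and $K_X+\Gamma$ is $\Q$-Cartier. On a log resolution $\mu: Y\to X$ we write $K_Y+\Gamma_Y=\mu^*(K_X+\Gamma)$. The multiplier ideal
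$$\cJ(\Gamma):=\mu_*\cO_Y(-\lfloor\Gamma_Y\rfloor)\subset\cO_X$$
does not depend on $\mu$, and it is trivial if $(X,\Gamma)$ is klt (see \cite[Chapter 9]{L}). A local section $s$ of a line bundle $L$ lies in $L\otimes\cJ(\Gamma)$ exactly when
\begin{equation}\label{membership}
\ord_S(\mu^*s)>\coeff_S(\Gamma_Y)-1
\end{equation}
for every prime divisor $S\subset Y$ that meets the domain of $\mu^*s$.

\subsection{Some useful results}
The only facts that we quote about pluricanonical bundles are due to Popa and Schnell \cite[Variant 5.5]{PS} and to Shibata \cite[Theorem 1.3]{Sh}. Both are also used in \cite{J}.

\begin{theo}\label{GV}
Let $(X,\Delta)$ be log canonical, let $r\geq1$ be an integer with $r(K_X+\Delta)$ Cartier, and let $f: X\to A$ be a morphism to an abelian variety. Then $\cG:=f_*\cO_X(r(K_X+\Delta))$ is GV. Moreover, each $V^0_j(\cG)$ is a finite union of torsion translates of abelian subvarieties, so its torsion points are dense in it.
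\end{theo}

The next lemma is a formal property of GV sheaves.

\begin{lemm}\label{quotient}
Let $\cG$ be a GV sheaf on $A$, and let $\cG\to\cQ$ be a surjection of coherent sheaves. If $V^0(\cQ)=\emptyset$, then $\cQ=0$.
\end{lemm}
\begin{proof}
Let $\Phi$ be the Fourier--Mukai transform followed by the derived dual. It is a contravariant equivalence of derived categories \cite{Mu}, and the GV condition means that $\Phi(\cG)$ is a sheaf in degree $0$ (see \cite{H} and \cite{PP}). The derived fiber of $\Phi(\cQ)$ at $P$ is $R\Gamma(A,\cQ\otimes P)^\vee$. By Nakayama's lemma, $\Phi(\cQ)$ therefore lies in degrees $\leq-1$. Hence $\Hom(\cG,\cQ)=\Hom(\Phi(\cQ),\Phi(\cG))=0$.
\end{proof}

We need the injectivity theorem of Esnault and Viehweg (\cite[Theorem 5.1]{EV}; see also \cite{A}) with a twist by $\Pic^0$. We recall the argument to show that the twist is harmless.

\begin{theo}\label{injectivity}
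Let $\Sigma=\sum S_a$ be a reduced SNC divisor on a smooth variety $Y$. Let $N\sim_{\Q}K_Y+\sum\theta_aS_a$ be a Cartier divisor, where the $\theta_a\in(0,1]$ are rational. Then
$$H^i(Y,\cO_Y(N)\otimes P)\to H^i(Y,\cO_Y(N+G)\otimes P)$$
is injective for all $i$, all $P\in\Pic^0(Y)$, and all effective divisors $G$ supported on $\Sigma$.
\end{theo}
\begin{proof}
Put $\cM:=\cO_Y(N-K_Y-\Sigma)\otimes P$. For some $n>0$ we have $\cM^n\simeq\cO_Y(-n\sum(1-\theta_a)S_a)\otimes P^n$. The flat unitary connection on $P^n$ thus induces a logarithmic connection on $\cM$ with residues $1-\theta_a\in[0,1)$. So $\cM$ is the canonical extension of a unitary local system $\mathbb V$ on $U:=Y\setminus\Sigma$. By \cite[Theorem 7.1]{Ti}, the spectral sequence
$$H^i(Y,\Omega_Y^l(\log\Sigma)\otimes\cM)\Longrightarrow H^{i+l}(U,\mathbb V)$$
degenerates at $E_1$. For $l=\dim Y$ we get an injection of $H^i(Y,\cO_Y(N)\otimes P)$ into $H^{i+l}(U,\mathbb V)$. It factors through restriction to $U$, and hence through $H^i(Y,\cO_Y(N+G)\otimes P)$.
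\end{proof}

We also use the vanishing theorems of Koll\'ar and Kawamata--Viehweg \cite[Corollaries 10.15 and 10.16]{K1}.

\begin{theo}\label{vanishing}
Let $(Y,\Theta)$ be a log smooth klt pair, $N$ a Cartier divisor on $Y$, and $g: Y\to W$ a morphism.
\begin{itemize}
\item[(1)] If $N\equiv K_Y+\Theta+g^*H$ with $H$ an ample $\Q$-divisor on $W$, then $H^i(W,g_*\cO_Y(N))=0$ for $i>0$.
\item[(2)] If $N\equiv K_Y+\Theta$ and $g$ is birational, then $R^ig_*\cO_Y(N)=0$ for $i>0$.
\end{itemize}
\end{theo}

Finally, M-regular sheaves are ample by \cite[Corollary 3.2]{D}. We use this in the following form (see \cite[\S2]{D}).

\begin{theo}\label{ample}
If $\cE$ is an M-regular sheaf and $H$ is a divisor on an abelian variety, then $\Sym^n\cE\otimes\cO(-H)$ is globally generated for all $n\gg0$.
\end{theo}

\section{The proof of the main result}\label{proof}
We begin with the usual covering argument, as in \cite[Proposition 3.1]{J} and \cite{M}. For a klt pair it gives Theorem \ref{main}(1).

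\begin{prop}\label{canonical}
Let $(X,\Gamma)$ be any pair, $f: X\to A$ a morphism to an abelian variety, and $D\sim_{\Q}K_X+\Gamma$ a Cartier divisor. Then $R^jf_*(\cO_X(D)\otimes\cJ(\Gamma))$ admits a Chen--Jiang decomposition for every $j\geq0$.
\end{prop}
\begin{proof}
On a log resolution $\mu: Y\to X$, put $\Theta:=\{\Gamma_Y\}$ and $N:=\mu^*D-\lfloor\Gamma_Y\rfloor$. Then $N\sim_{\Q}K_Y+\Theta$, and $R\mu_*\cO_Y(N)=\cO_X(D)\otimes\cJ(\Gamma)$ by Theorem \ref{vanishing}(2). Let $n\geq1$ be minimal such that $n\Theta$ is integral and $n(N-K_Y)\sim n\Theta$. Let $\pi: Z\to Y$ be a resolution of the associated cyclic cover. By \cite[\S3]{EV} and duality,
$$R\pi_*\omega_Z\simeq\bigoplus_{i=0}^{n-1}\cO_Y\big(K_Y+i(N-K_Y)-\lfloor i\Theta\rfloor\big).$$
One of the summands is $\cO_Y(N)$: take $i=1$, or $i=0$ if $n=1$. So our sheaf is a direct summand of $R^j(f\mu\pi)_*\omega_Z$, and Theorem \ref{smooth} applies.
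\end{proof}

\begin{lemm}\label{key}
Let $(X,\Delta)$ be klt and let $f: X\to A$ be a morphism to an abelian variety. Let $D\sim_{\Q}m(K_X+\Delta)$ be Cartier, with $m>1$ rational, and assume that $f_*\cO_X(D)\neq0$. Then there is an effective $\Q$-divisor $E\sim_{\Q}K_X+\Delta$ such that
$$f_*\big(\cO_X(D)\otimes\cJ(\Delta+(m-1)E)\big)=f_*\cO_X(D).$$
\end{lemm}
\begin{proof}
Fix an integer $k\geq2$ such that $r:=km$ is an integer, $r(K_X+\Delta)$ is Cartier, and $kD\sim r(K_X+\Delta)$. Theorem \ref{GV} applies to $\cG:=f_*\cO_X(kD)$. This sheaf is nonzero, as it contains the $k$-th powers of local sections of $f_*\cO_X(D)$. So $V^0(\cG)$ is nonempty by Lemma \ref{quotient}, and it contains a torsion point.

\smallskip\noindent\emph{Step 1. The divisor $E$.}
Let $\mathfrak b\neq0$ be the sum of the base ideals of the line bundles $\cO_X(kD)\otimes f^*P$, over all torsion $P\in\Pic^0(A)$. Take a log resolution $\mu: Y\to X$ of $(X,\Delta)$ and $\mathfrak b$, write $\mathfrak b\cdot\cO_Y=\cO_Y(-F)$, and put $h:=f\mu$. Finitely many $P$ suffice to generate $\mathfrak b$. If $n$ is a common multiple of their orders, then taking $n$-th powers of sections shows that $|n(k\mu^*D-F)|$ is basepoint free. Let $M$ be a general member, possibly zero. Since $nF+M\in|nk\mu^*D|$, there is an effective $E\sim_{\Q}K_X+\Delta$ with
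$$r\mu^*E=F+\tfrac1nM.$$
By Bertini's theorem, $M$ is smooth and has no common component with $F$ or $\Delta_Y$, and $\mu$ is a log resolution of $(X,\Delta+E)$. For a prime divisor $S\subset Y$, put
$$\delta_S:=\coeff_S(\Delta_Y)<1,\qquad e_S:=\coeff_S(\mu^*E)\geq0.$$

\smallskip\noindent\emph{Step 2. Local sections of $\cG$.}
Let $\Sigma:=\Supp\Delta_Y\cup\Supp\mu^*E$, and define
$$T:=\sum_{S\subset\Sigma}\big(\lceil\delta_S+(r-1)e_S\rceil-1\big)S,\qquad N:=k\mu^*D-T.$$
Then $N\sim_{\Q}K_Y+(\Delta_Y+(r-1)\mu^*E-T)$, and the divisor in parentheses has coefficient in $(0,1]$ along every component of $\Sigma$. So Theorem \ref{injectivity} applies to $N$.

Write $T=T^+-T^-$ for the positive and negative parts. If $S\subset\Sigma$ is not $\mu$-exceptional, then $\delta_S+(r-1)e_S>0$. Hence $T^-$ is $\mu$-exceptional, and
$$\cG':=h_*\cO_Y(N)\subset h_*\cO_Y(N+T^+)=\cG.$$
We claim that $\cG'=\cG$.

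First, $T\leq F$. Indeed, $T$ has coefficient $0$ along the components of $M$. For any other $S$, the coefficient of $F$ is the integer $re_S$, and $\delta_S+(r-1)e_S\leq1+re_S$. By the definition of $F$, it follows that
\begin{equation}\label{H0}
H^0(A,\cG'\otimes P)=H^0(A,\cG\otimes P)
\end{equation}
for all torsion $P$. Thus the closed set $V^0_j(\cG')$ contains the torsion points of $V^0_j(\cG)$, and so all of $V^0_j(\cG)$. This holds for every $j$, so \eqref{H0} holds for all $P\in\Pic^0(A)$.

Next, consider the commutative square
$$\begin{array}{ccc}
H^1(A,\cG'\otimes P)&\longrightarrow&H^1(A,\cG\otimes P)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
H^1(Y,\cO_Y(N)\otimes h^*P)&\longrightarrow&H^1(Y,\cO_Y(N+T^+)\otimes h^*P).
\end{array}$$
The left arrow is injective by the Leray spectral sequence, and the bottom arrow is injective by Theorem \ref{injectivity}. So the top arrow is injective. Together with \eqref{H0}, this gives $V^0(\cG/\cG')=\emptyset$. Lemma \ref{quotient} proves the claim.

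\smallskip\noindent\emph{Step 3. Taking $k$-th roots.}
Let $s$ be a section of $f_*\cO_X(D)$ over an open set $U\subset A$. Then $s^k$ is a section of $\cG=\cG'$. So for every prime divisor $S$ that meets $h^{-1}(U)$, we have $k\ord_S(\mu^*s)\geq\delta_S+(r-1)e_S-1$. Since $\delta_S<1$ and $k\geq2$, we get
\begin{equation}\label{root}
\ord_S(\mu^*s)\geq\frac{\delta_S-1}{k}+\Big(m-\frac1k\Big)e_S>\delta_S-1+(m-1)e_S.
\end{equation}
This is condition \eqref{membership} for $\Gamma=\Delta+(m-1)E$.
\end{proof}

Since $D\sim_{\Q}K_X+\Delta+(m-1)E$, Lemma \ref{key} and Proposition \ref{canonical} already give a Chen--Jiang decomposition of $f_*\cO_X(D)$. It remains to collect its terms on a single quotient.

\begin{proof}[Proof of Theorem \ref{main}(2)]
If $\kappa(X,K_X+\Delta)<0$, then all the sheaves in question vanish by Lemma \ref{key}. So assume that $\kappa(X,K_X+\Delta)\geq0$. Call a quotient $q: A\to C$ \emph{dominated} if
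\begin{equation}\label{dominated}
K_X+\Delta\sim_{\Q}E'+(qf)^*H
\end{equation}
for an effective $\Q$-divisor $E'$ on $X$ and an ample $\Q$-divisor $H$ on $C$. The quotient onto a point is dominated. Let $p: A\to B$ be a dominated quotient with $\dim B$ maximal. If $q: A\to C$ is dominated, then so is $A\to A/(\ker p\cap\ker q)^0$: its target is finite over $B\times C$, and we can average the two relations \eqref{dominated}. By maximality, every dominated quotient factors through $p$.

Let $\cF:=f_*\cO_X(D)$, which we may assume to be nonzero. Take $E$ as in Lemma \ref{key}, and take a Chen--Jiang decomposition $\cF\simeq\bigoplus q_i^*\cE_i\otimes Q_i$. By adjunction, each summand gives a nonzero map $f^*(q_i^*\cE_i\otimes Q_i)\to\cO_X(D)$. When $Q_i^n$ is trivial, its $n$-th power is a nonzero map $(q_if)^*\Sym^n\cE_i\to\cO_X(nD)$. For an ample divisor $H_i$ on $B_i$, Theorem \ref{ample} now gives $|nD-(q_if)^*H_i|\neq\emptyset$ when $n$ is large and divisible. So $q_i$ is dominated, and it factors through $p$. Writing $\cF_i$ for the pullback of $\cE_i$ to $B$, we obtain
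$$\cF\simeq\bigoplus_i p^*\cF_i\otimes Q_i.$$

To see that $\cF_i$ is $IT^0$, take $E'$ and $H$ as in \eqref{dominated} for $q=p$, and put
$$\Gamma:=\Delta+(m-1)\big((1-\epsilon)E+\epsilon E'\big).$$
Let $\mu: Y\to X$ be a log resolution of $(X,\Delta+E+E')$. For small rational $\epsilon>0$ we have $\lfloor\Gamma_Y\rfloor\leq\lfloor\Delta_Y+(m-1)\mu^*E\rfloor$. So $N:=\mu^*D-\lfloor\Gamma_Y\rfloor$ satisfies $(f\mu)_*\cO_Y(N)=\cF$ by Lemma \ref{key}. Moreover,
$$N\sim_{\Q}K_Y+\{\Gamma_Y\}+(m-1)\epsilon\,(pf\mu)^*H.$$
By Theorem \ref{vanishing}(1), the sheaf $p_*(\cF\otimes Q_i^{-1}\otimes p^*P)$ has no higher cohomology for any $P\in\Pic^0(B)$. The same then holds for its direct summand $\cF_i\otimes P$.
\end{proof}

\begin{rema}
Theorem \ref{GV} and the first two steps of Lemma \ref{key} hold for log canonical pairs. The klt hypothesis enters that lemma only through the strict inequality in \eqref{root}. Both parts of Theorem \ref{main} fail for log canonical pairs, by the examples of Benammar Ammar \cite{B}.
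\end{rema}

\section{The smooth case}\label{sec-smooth}
Here we prove Theorem \ref{smooth}, independently of Section \ref{proof}. The strategy is that of \cite{CJ} and \cite{V}. In particular, Lemma \ref{split} is essentially Villadsen's splitting theorem. We derive it from the description of harmonic forms due to Enoki \cite{E} and Takegoshi \cite{Ta}.

Let $f: Z\to A$ be as in Theorem \ref{smooth}. We use three classical facts.
\begin{itemize}
\item[(a)] $Rf_*\omega_Z\simeq\bigoplus_jR^jf_*\omega_Z[-j]$ (\cite[Theorem 3.1]{K2}).
\item[(b)] Each $R^jf_*\omega_Z$ is a direct summand of $f'_*\omega_{Z'}$ for some morphism $f': Z'\to A$ from a smooth variety (\cite[Corollary 2.24]{K2}).
\item[(c)] Every direct summand $\cF$ of $R^jf_*\omega_Z$ is GV (\cite{H}), and the components of each $V^k(\cF)$ are torsion translates of abelian subvarieties (\cite{GL}, \cite{Si}).
\end{itemize}
The last two references concern the jump loci of $h^{k+j}(Z,\omega_Z\otimes f^*P)$. They apply to $\cF$ because, by (a) and semicontinuity, every component of $V^k(\cF)$ is a component of such a locus.

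\begin{lemm}\label{split}
Let $\cF$ be a direct summand of $f_*\omega_Z$, let $p: A\to B$ be a quotient of relative dimension $k>0$, and put $\cR:=R^kp_*\cF$. Then $p^*\cR$ is a direct summand of $\cF$.
\end{lemm}
\begin{proof}
Fix an ample line bundle $H$ on $B$. Choose linear coordinates $w_a$ on $B$ such that $H$ has a metric with curvature $\sqrt{-1}\sum dw_a\wedge d\bar w_a$, and complete them by $z_1,\dots,z_k$ to linear coordinates on $A$. Put $\eta:=dz_1\wedge\dots\wedge dz_k$. The class of $\bar\eta$ in $H^k(A,\cO_A)$ trivializes $R^kp_*\cO_A$, and cup product with it gives a map $c: p_*\cF\to\cR$.

It suffices to find a right inverse of $c$. Indeed, its adjoint $v: p^*\cR\to\cF$ then induces an isomorphism on $R^kp_*$. Relative duality gives $\Hom(-,p^*\cR)\simeq\Hom(R^kp_*(-),\cR)$, so $v$ has a left inverse. Since $c$ is natural in $\cF$, we may assume that $\cF=f_*\omega_Z$. We may also assume that $k\leq n:=\dim Z$, since otherwise $\cR=0$.

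Put $g:=pf$ and $L:=g^*H^l$ with $l>0$, and fix a K\"ahler form $\gamma$ on $Z$. We omit $f^*$ in front of forms. An $L$-valued $(n,k)$-form $\alpha$ is a nonzero constant times $\gamma^k\wedge u$, where $u:=*\alpha$ has type $(n-k,0)$. The inner product $(\beta,\alpha)$ equals $\int_Z\beta\wedge\bar u$, where values in $L$ are paired by the metric. The Bochner--Kodaira--Nakano identity \cite[Chapter VII]{De} reads
$$\|\bar\partial\alpha\|^2+\|\bar\partial^*\alpha\|^2=\|\bar\partial u\|^2+l\sum_a\|dw_a\wedge u\|^2.$$
So $\alpha$ is harmonic exactly when $u\in H^0(Z,\cW\otimes L)$, where $\cW\subset\Omega_Z^{n-k}$ is the common kernel of the maps $dw_a\wedge(-)$. Taking $l\gg0$, we see that cup product with $\gamma^k$ is an isomorphism $g_*\cW\simeq R^kg_*\omega_Z$. Define
$$\sigma:\ \cR\xrightarrow{\ \iota\ }R^kg_*\omega_Z\simeq g_*\cW\xrightarrow{\ \eta\wedge\ }g_*\omega_Z=p_*\cF.$$
Here $\iota$ is the Leray edge map, which is injective by (a).

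We show that $c\sigma$ is an automorphism, which finishes the proof. It is enough to check that it is injective on $H^0(B,\cR\otimes H^l)=H^k(A,\cF\otimes p^*H^l)$ for $l\gg0$. Let $x$ be in the kernel, let $\alpha$ be the harmonic representative of $\iota(x)$, and let $u=*\alpha$. Then $\bar\eta\wedge\eta\wedge u$ is $\bar\partial$-exact, so it is orthogonal to $\alpha$. This says that $\|\eta\wedge u\|^2=0$. Since also $dw_a\wedge u=0$ for all $a$, we have $\theta\wedge u=0$ for every $(k,0)$-form $\theta$ on $A$.

On the other hand, $x$ is given by a \v Cech cocycle on $A$. Using a partition of unity on $A$, we represent $\iota(x)$ by a form $\beta=\sum s_I\wedge\bar\theta_I$, where the $s_I$ are smooth $L$-valued $(n,0)$-forms on $Z$ and the $\theta_I$ are $(k,0)$-forms on $A$. Hence $\|\alpha\|^2=(\beta,\alpha)=\int_Z\beta\wedge\bar u=0$, and $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
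By (b), it suffices to treat an indecomposable direct summand $\cF$ of $f_*\omega_Z$. We use induction on $\dim A$, and may assume that $\cF$ is not M-regular. By (c), some $V^k(\cF)$ with $k>0$ has a component $Q\otimes p^*\Pic^0(B)$, where $Q$ is torsion and $p: A\to B$ is a quotient of relative dimension $k$. Replace $\cF$ by $\cF\otimes Q$, and $Z$ by the \'etale cover defined by $f^*Q$. We may then assume that $Q$ is trivial.

The sheaves $R^ip_*\cF$ are direct summands of $R^i(pf)_*\omega_Z$ by (a), so they are GV. For general $P\in\Pic^0(B)$, the Leray spectral sequence therefore gives
$$H^0(B,R^kp_*\cF\otimes P)=H^k(A,\cF\otimes p^*P)\neq0.$$
Thus $\cR:=R^kp_*\cF$ is nonzero. Since $\cF$ is indecomposable, Lemma \ref{split} gives $\cF\simeq p^*\cR$. Now $\cR\simeq p_*\cF$ is a direct summand of $(pf)_*\omega_Z$. By induction it admits a Chen--Jiang decomposition, which pulls back to one of $\cF$.
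\end{proof}

\begin{thebibliography}{HPS}
\bibitem[A]{A} Ambro, Florin. An injectivity theorem. Compos. Math. 150 (2014), 999--1023.
\bibitem[B]{B} Benammar Ammar, Houari. Log canonical counterexamples to the Chen--Jiang decomposition. arXiv:2609.13623.
\bibitem[CJ]{CJ} Chen, Jungkai Alfred; Jiang, Zhi. Positivity in varieties of maximal Albanese dimension. J. Reine Angew. Math. 736 (2018), 225--253.
\bibitem[CP]{CP} Cao, Junyan; P\u{a}un, Mihai. Kodaira dimension of algebraic fiber spaces over abelian varieties. Invent. Math. 207 (2017), 345--387.
\bibitem[D]{D} Debarre, Olivier. On coverings of simple abelian varieties. Bull. Soc. Math. France 134 (2006), 253--260.
\bibitem[De]{De} Demailly, Jean-Pierre. Complex analytic and differential geometry. Online book, 2012.
\bibitem[E]{E} Enoki, Ichiro. Kawamata--Viehweg vanishing theorem for compact K\"ahler manifolds. Einstein metrics and Yang--Mills connections (Sanda, 1990), 59--68, Dekker, 1993.
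\bibitem[EV]{EV} Esnault, H\'el\`ene; Viehweg, Eckart. Lectures on vanishing theorems. DMV Seminar 20, Birkh\"auser, 1992.
\bibitem[GL]{GL} Green, Mark; Lazarsfeld, Robert. Higher obstructions to deforming cohomology groups of line bundles. J. Amer. Math. Soc. 4 (1991), 87--103.
\bibitem[H]{H} Hacon, Christopher D. A derived category approach to generic vanishing. J. Reine Angew. Math. 575 (2004), 173--187.
\bibitem[HPS]{HPS} Hacon, Christopher D.; Popa, Mihnea; Schnell, Christian. Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u{a}un. Contemp. Math. 712 (2018), 143--195.
\bibitem[J]{J} Jiang, Zhi. M-regular decompositions for pushforwards of pluricanonical bundles of pairs to abelian varieties. arXiv:2006.02393.
\bibitem[K1]{K1} Koll\'ar, J\'anos. Shafarevich maps and automorphic forms. Princeton University Press, 1995.
\bibitem[K2]{K2} Koll\'ar, J\'anos. Higher direct images of dualizing sheaves. II. Ann. of Math. (2) 124 (1986), 171--202.
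\bibitem[L]{L} Lazarsfeld, Robert. Positivity in algebraic geometry. II. Springer, 2004.
\bibitem[LPS]{LPS} Lombardi, Luigi; Popa, Mihnea; Schnell, Christian. Pushforwards of pluricanonical bundles under morphisms to abelian varieties. J. Eur. Math. Soc. 22 (2020), 2511--2536.
\bibitem[M]{M} Meng, Fanjun. Pushforwards of klt pairs under morphisms to abelian varieties. Math. Ann. 380 (2021), 1655--1685.
\bibitem[Mu]{Mu} Mukai, Shigeru. Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves. Nagoya Math. J. 81 (1981), 153--175.
\bibitem[PP]{PP} Pareschi, Giuseppe; Popa, Mihnea. GV-sheaves, Fourier--Mukai transform, and generic vanishing. Amer. J. Math. 133 (2011), 235--271.
\bibitem[PPS]{PPS} Pareschi, Giuseppe; Popa, Mihnea; Schnell, Christian. Hodge modules on complex tori and generic vanishing for compact K\"ahler manifolds. Geom. Topol. 21 (2017), 2419--2460.
\bibitem[PS]{PS} Popa, Mihnea; Schnell, Christian. On direct images of pluricanonical bundles. Algebra Number Theory 8 (2014), 2273--2295.
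\bibitem[Sh]{Sh} Shibata, Takahiro. On generic vanishing for pluricanonical bundles. Michigan Math. J. 65 (2016), 873--888.
\bibitem[Si]{Si} Simpson, Carlos. Subspaces of moduli spaces of rank one local systems. Ann. Sci. \'Ecole Norm. Sup. (4) 26 (1993), 361--401.
\bibitem[Ta]{Ta} Takegoshi, Kensho. Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms. Math. Ann. 303 (1995), 389--416.
\bibitem[Ti]{Ti} Timmerscheidt, Klaus. Mixed Hodge theory for unitary local systems. J. Reine Angew. Math. 379 (1987), 152--171.
\bibitem[V]{V} Villadsen, Mads Bach. Chen--Jiang decompositions for projective varieties, without Hodge modules. arXiv:2010.10655.
\end{thebibliography}
\end{document}
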